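\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}[1]{\mathbf{-#1}{:}\ }

\title{Sums and products of singular moduli as primitive elements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Faye and Riffaut proved that the sum of two singular moduli $x,y$ generates $\Q(x,y)$ when their discriminants differ, and a subfield of index at most~$2$ when they agree. They proved the same for the product, provided it is not zero. We give simpler proofs of both theorems. The theorem on sums follows from one standard estimate for~$j$. For products, we locate the largest conjugate of a quotient of two conjugate singular moduli, which reduces the problem at once to the case $\Q(x)=\Q(y)$.
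\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The $j$-invariants of elliptic curves with complex multiplication are called \textsl{singular moduli}. The \textsl{discriminant}~$\Delta_x$ of a singular modulus~$x$ is that of the endomorphism ring of the curve. The conjugates of~$x$ over~$\Q$ are precisely the singular moduli of discriminant~$\Delta_x$, and their number is the class number $h(\Delta_x)$; see \cite[\S\S 7, 11, 13]{Co13}.

Andr\'e's finiteness theorem~\cite{An98} raised the problem of solving particular equations in singular moduli. The equations $x+y=1$ and $xy=1$ were treated in~\cite{Ku13} and~\cite{BMZ13}, and the conditions $x+y\in\Q$ and $xy\in\Q^\times$ in~\cite{ABP15} and~\cite{BLP16}. Faye and Riffaut~\cite{FR18} extended these results as follows.

\begin{theorem}\label{thsum}
For all singular moduli $x,y$ we have $[\Q(x,y):\Q(x+y)]\le2$. If $\Delta_x\ne\Delta_y$, the two fields coincide.
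\end{theorem}

\begin{theorem}\label{thprod}
For all non-zero singular moduli $x,y$ we have $[\Q(x,y):\Q(xy)]\le2$. If $\Delta_x\ne\Delta_y$, the two fields coincide.
\end{theorem}

Later work deals with $x+\alpha y$ for rational $\alpha\ne0,\pm1$~\cite{BFZ20}, and with $x^my^n$ for large discriminants~\cite{BGT26}. For the two theorems themselves we know of no proof other than the original one. It rests on archimedean estimates, a lemma on groups of dihedral type, the classification in~\cite{ABP15} of the singular moduli that generate the same field, and five computer verifications. Two of these run over all discriminants down to $-395$.

The purpose of this note is to give simpler proofs, which also cover the statements of~\cite{FR18} on $x-y$ and $x/y$. For sums we need only the archimedean estimate: there is no group theory, no classification and no computation. For products the main point is Lemma~\ref{lmax}, by which a quotient of conjugate singular moduli is largest exactly when its numerator is dominant. This lemma has no exceptional discriminants, and it replaces the group theory. We still quote the classification from~\cite{ABP15} for products, and one numerical check remains. It consists in comparing real numbers to one decimal place, and is printed in full in Table~\ref{table}.

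Several ideas are borrowed. Conjugating to a dominant singular modulus is the method of \cite{ABP15,BLP16,FR18}. The passage to equal differences or quotients, and the use of a modular polynomial, come from~\cite{FR18}. Comparing sizes across different discriminants is also a familiar device; compare~\cite{BK20}. Theorem~\ref{thdiff} below is a special case of a theorem of Fowler and Tron~\cite{FT26}, whose proof builds on~\cite{FR18}; we do not use their result.

Sections~\ref{sprem} and~\ref{sfields} contain the tools, and Sections~\ref{ssum} and~\ref{sprod} the proofs of the two theorems. Section~\ref{ssum} depends only on Subsection~\ref{ssstandard}.

\section{Preliminaries}\label{sprem}

\subsection{Standard facts}\label{ssstandard}

By an \textsl{automorphism} we mean an element of $\mathrm{Gal}(\overline\Q/\Q)$. For a singular modulus~$x$ we put
$$
\delta_x=|\Delta_x|^{1/2},\qquad R_x=e^{\pi\delta_x/2},\qquad K_x=\Q(\sqrt{\Delta_x}).
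$$

The singular moduli of discriminant~$\Delta$ correspond bijectively to the triples of integers $(a,b,c)$ with $\gcd(a,b,c)=1$ and $b^2-4ac=\Delta$ such that $-a<b\le a<c$ or $0\le b\le a=c$. The triple gives $x=j(\tau_x)$, where $\tau_x=(b+\sqrt\Delta)/2a$ lies in the standard fundamental domain, and we write $a=a(x)$. For each~$\Delta$ exactly one~$x$ has $a(x)=1$. It is real, and is called \textsl{dominant}.

On the standard fundamental domain one has
\begin{equation}\label{ej}
\bigl||j(z)|-e^{2\pi\Im z}\bigr|\le2079,
\end{equation}
see \cite[Lemma~1]{BMZ13}. Thus $|x|$ is within $2079$ of $e^{\pi\delta_x/a(x)}$.

Suppose that $x\notin\Q$. Then some triple of discriminant~$\Delta_x$ has $a\ge2$, which forces $|\Delta_x|\ge15$. Hence $R_x>438$ and $2079<5R_x$, so that
\begin{equation}\label{esize}
\bigl||x|-R_x^2\bigr|\le5R_x\quad\text{if $x$ is dominant},\qquad
|x|\le6R_x\quad\text{otherwise}.
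\end{equation}

\subsection{A lower bound}

For products we must also know that an irrational singular modulus is not too small. The maximum principle is used for this purpose in~\cite{BFZ20}, where Corollary~5.3 gives $|x|\ge700\delta_x^{-6}$; see also~\cite{BLP16}. The following sharper bound spares us a separate treatment of small discriminants.

\begin{lemma}\label{llower}
Every singular modulus $x\notin\Q$ satisfies $|x|\ge5000\,\delta_x^{-3}$.
\end{lemma}

\begin{proof}
Put $\rho=e^{\pi i/3}$ and $w(z)=(z-\rho)/(z-\bar\rho)$. Let~$T$ be the closed hyperbolic triangle with vertices $0,1,\infty$. We claim that
\begin{equation}\label{ejw}
|j(z)|\ge32000\,|w(z)|^3\qquad(z\in T).
\end{equation}
The map $z\mapsto1/(1-z)$ permutes the sides and the vertices of~$T$ cyclically, and it preserves~$j$ and~$|w|$. The only zero of~$j$ in~$T$ is the triple zero at~$\rho$. So $w^3/j$ is holomorphic on~$T$ and tends to~$0$ at the vertices. By the maximum principle it suffices to check~\eqref{ejw} on the side $z=it$, $t>0$. There
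$$
|w(it)|^2=\frac{t+t^{-1}-\sqrt3}{t+t^{-1}+\sqrt3},\qquad j(it)=j(i/t)\ge1728,
$$
so we may take $t\ge1$. If $t\le\sqrt3$, then $|w|^2\le1/7$, and $1728\cdot7^{3/2}>32000$. If $t\ge\sqrt3$, then $|w|<1$, and $j(it)>50000$ by~\eqref{ej}. This proves the claim.

Write $\delta=\delta_x\ge\sqrt{15}$. One of $\tau_x$, $\tau_x+1$ lies in~$T$; call it~$\tau$. The polynomial $P(Z)=a(x)(Z-\tau)(Z-\bar\tau)$ has integer coefficients, and $P(\rho)$ is a non-zero element of $\Z[\rho]$. Hence $|P(\rho)|\ge1$, and $r=|w(\tau)|$ satisfies
$$
\frac1r-r=\frac{|\tau-\bar\rho|^2-|\tau-\rho|^2}{|\tau-\rho|\,|\tau-\bar\rho|}
=\frac{\sqrt3\,\delta}{|P(\rho)|}\le\sqrt3\,\delta.
$$
Therefore $1/r\le\max\{4,\sqrt3\,\delta+1/4\}\le1.8\,\delta$. Since $32000/1.8^3>5000$, the lemma follows from~\eqref{ejw}.
\end{proof}

\section{Fields generated by singular moduli}\label{sfields}

We use two classical facts from \cite[\S 11]{Co13}. First, $K_x(x)$ contains all the conjugates of~$x$. Second, there is a polynomial $\Phi_2\in\Z[X,Y]$ such that, for every~$\tau$, the roots of $\Phi_2(X,j(\tau))$ are $j(2\tau)$, $j(\tau/2)$ and $j((\tau+1)/2)$.

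\begin{lemma}\label{lmax}
Let $x\ne x'$ be conjugate singular moduli, with~$x$ dominant, and put $u=x/x'$. For every automorphism~$\sigma$ we have
$$
|u^\sigma|=|u|\quad\text{if } x^\sigma=x,\qquad\qquad |u^\sigma|<|u|\quad\text{if } x^\sigma\ne x.
$$
\end{lemma}

\begin{proof}
If~$\sigma$ fixes the real number~$x$, then it acts on $K_x(x)$ as the identity or as complex conjugation. Since $u\in K_x(x)$, we get $|u^\sigma|=|u|$.

Now let $z=x^\sigma\ne x$ and $z'=(x')^\sigma$, and write $\delta=\delta_x$, $R=R_x$. We must show that
$$
|z'|>M,\qquad\text{where } M=|zx'|/|x|.
$$
Neither~$z$ nor~$x'$ is dominant, so $M\le(R+2079)^2/(R^2-2079)$ by~\eqref{ej}. This bound decreases as~$R$ grows. It is less than~$34$ for $\delta\ge\sqrt{15}$, and less than~$4$ for $\delta\ge5$. Lemma~\ref{llower} gives $|z'|\ge40$ for $\delta\le5$, and $|z'|\ge5$ for $\delta\le10$. So we may assume that $\delta>10$.

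If $a(z)\ge3$ or $a(x')\ge3$, then, using $e^t\ge t^3/6$ and Lemma~\ref{llower}, we find
$$
M\le\frac{(e^{\pi\delta/2}+2079)(e^{\pi\delta/3}+2079)}{e^{\pi\delta}-2079}
\le2e^{-\pi\delta/6}\le96\,\delta^{-3}<|z'|.
$$

Otherwise $a(z)=a(x')=2$. Then $x=j(2\tau_{x'})$, so $\Phi_2(x',x)=0$, and hence $\Phi_2(z',z)=0$. Thus $z'=j(\tau)$ with $\Im\tau\ge\frac12\Im\tau_z=\delta/8>1$. An integer translate of~$\tau$ lies in the standard fundamental domain, and~\eqref{ej} gives $|z'|\ge e^{\pi\delta/4}-2079>400>M$.
\end{proof}

\begin{corollary}\label{cfields}
Let $x,x',y,y'$ be non-zero singular moduli with $\Delta_x=\Delta_{x'}$, $\Delta_y=\Delta_{y'}$ and $x/x'=y/y'\ne1$. If~$x$ is dominant, then so is~$y$, and $\Q(x)=\Q(y)$.
\end{corollary}

\begin{proof}
Put $u=x/x'=y/y'$. Apply Lemma~\ref{lmax} to $(x,x')$, and to a conjugate of $(y,y')$ whose first member is dominant. We find that, for an automorphism~$\sigma$,
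$$
x^\sigma\text{ is dominant}\iff|u^\sigma|\text{ is maximal}\iff y^\sigma\text{ is dominant},
$$
the maximum being taken over the conjugates of~$u$. Taking $\sigma=1$ shows that~$y$ is dominant. The equivalence then says that~$x$ and~$y$ are fixed by the same automorphisms.
\end{proof}

Finally, we quote the classification due to Allombert, Bilu and Pizarro-Madariaga \cite[Corollary~4.2 and Proposition~4.3]{ABP15}. The fields and discriminants in Table~\ref{table} are theirs; the decimal entries are explained in Subsection~\ref{ssdist}.

\begin{proposition}\label{pabp}
Let $x,y$ be singular moduli with $\Q(x)=\Q(y)\ne\Q$.
\begin{enumerate}
\item If $K_x=K_y$, then $\Delta_x/\Delta_y\in\{1/4,1,4\}$.
\item If $K_x\ne K_y$, then $\Q(x)$ is one of the fields of Table~\ref{table}, and $\Delta_x,\Delta_y$ are among the discriminants listed for that field.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thsum}}\label{ssum}

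We deduce Theorem~\ref{thsum} from a statement on differences.

\begin{theorem}\label{thdiff}
Let $x,x',y,y'$ be singular moduli with $\Delta_x=\Delta_{x'}$ and $\Delta_y=\Delta_{y'}$. If $x-x'=y-y'\ne0$, then $x=y$ and $x'=y'$.
\end{theorem}

Indeed, $[\Q(x,y):\Q(x+y)]$ is the number of distinct pairs $(x^\sigma,y^\sigma)$, where~$\sigma$ runs over the automorphisms fixing $x+y$. Such a~$\sigma$ satisfies $x-x^\sigma=y^\sigma-y$. If both sides vanish, the pair is $(x,y)$. If not, it is $(y,x)$ by Theorem~\ref{thdiff}, and then $\Delta_x=\Delta_y$. This gives Theorem~\ref{thsum}.

Likewise, if~$\sigma$ fixes $x-y$, then $x-x^\sigma=y-y^\sigma$. Hence $\Q(x-y)=\Q(x,y)$ whenever $x\ne y$.

We now prove Theorem~\ref{thdiff}. All four numbers are irrational, so~\eqref{esize} applies to them. By symmetry we may suppose that $|\Delta_x|\ge|\Delta_y|$, and after applying an automorphism, that~$x$ is dominant. Then~$x'$ is not dominant.

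\subsection{Equal discriminants}

Let $\Delta_x=\Delta_y$ and $R=R_x$. If $y\ne x$, then~$y$ is not dominant, and $|x'+y|\le12R$. On the other hand,~$y'$ either equals~$x$ or is not dominant, and in both cases $|x+y'|\ge R^2-11R$. Since $x+y'=x'+y$, we get $R\le23$, which is false. Hence $x=y$, and so $x'=y'$.

\subsection{Distinct discriminants}

Let $|\Delta_x|\ge|\Delta_y|+1$. At most one of $y,y'$ is dominant, so
$$
R_x^2-11R_x\le|x-x'|=|y-y'|\le R_y^2+11R_y.
$$
Thus $R_x^2-R_y^2\le11(R_x+R_y)$, that is, $R_x-R_y\le11$. But the derivative of $t\mapsto e^{\pi\sqrt t/2}$ is $\pi^2e^s/(8s)$, where $s=\pi\sqrt t/2$. For $t\ge15$ we have $s>6$, and the derivative exceeds~$80$. Hence $R_x-R_y>80$, a contradiction. \qed

\section{Proof of Theorem~\ref{thprod}}\label{sprod}

The multiplicative counterpart of Theorem~\ref{thdiff} reads as follows.

\begin{theorem}\label{thquot}
Let $x,x',y,y'$ be non-zero singular moduli with $\Delta_x=\Delta_{x'}$ and $\Delta_y=\Delta_{y'}$. If $x/x'=y/y'\ne1$, then $x=y$ and $x'=y'$.
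\end{theorem}

An automorphism~$\sigma$ fixing $xy\ne0$ satisfies $x/x^\sigma=y^\sigma/y$. By Theorem~\ref{thquot} it either fixes~$x$ and~$y$ or exchanges them, and Theorem~\ref{thprod} follows as in Section~\ref{ssum}. In the same way $\Q(x/y)=\Q(x,y)$ for distinct non-zero $x,y$.

To prove Theorem~\ref{thquot}, apply an automorphism that makes~$x$ dominant. By Corollary~\ref{cfields},~$y$ is dominant too, and $\Q(x)=\Q(y)\ne\Q$. If $\Delta_x=\Delta_y$, then $x=y$ and we are done. It remains to exclude the pairs $\Delta_x\ne\Delta_y$ allowed by Proposition~\ref{pabp}.

\subsection{Equal fundamental discriminants}

Let $K_x=K_y$. By symmetry we may take $\Delta_x=4\Delta_y$. If~$\Delta_y$ were even, the class number formula \cite[Corollary~7.28]{Co13} would give $h(\Delta_x)=2h(\Delta_y)$. So $\Delta_y\equiv1\bmod4$. The equation $b^2-8c=4\Delta_y$ then forces~$b$ and~$c$ to be even. Hence no triple of discriminant~$\Delta_x$ has $a=2$, and $a(x')\ge3$.

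Put $\delta=\delta_y\ge\sqrt{15}$. By~\eqref{ej} and Lemma~\ref{llower},
$$
\frac12e^{4\pi\delta/3}\le\frac{e^{2\pi\delta}-2079}{e^{2\pi\delta/3}+2079}
\le\left|\frac x{x'}\right|=\left|\frac y{y'}\right|\le\frac{2\delta^3e^{\pi\delta}}{5000}.
$$
This gives $e^{\pi\delta/3}\le\delta^3/1250$, which contradicts $e^\delta\ge\delta^3/6$.

\subsection{Distinct fundamental discriminants}\label{ssdist}

Let $K_x\ne K_y$. Then $\Delta_x$ and~$\Delta_y$ are different discriminants listed for the same field in Table~\ref{table}. For each discriminant, the table gives all the values of $\log|x/x'|$ with~$x$ dominant and $x'\ne x$ conjugate to~$x$. Each entry has an error below~$0.1$.

To check an entry, substitute $q=e^{\pi i(b+\sqrt\Delta)/a}$ in the expansion $j=q^{-1}+744+196884q+\cdots$. The terms beyond~$q^5$ contribute less than $0.05$, while all the singular moduli concerned exceed~$4$ in absolute value. When $\pi|\Delta|^{1/2}/a\ge11$, the first term is enough, and the value is about $\pi|\Delta|^{1/2}(1-1/a)$.

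Entries that belong to the same field and to different discriminants differ by at least~$0.3$; the closest pair comes from $-60$ and $-100$. Hence $|x/x'|\ne|y/y'|$. This contradiction completes the proof. \qed

\begin{table}[ht]
\caption{The values of $\log|x/x'|$ for dominant~$x$. Discriminants are in bold. A subscript gives $a,b$ from the triple $(a,b,c)$ of~$x'$.}
\label{table}
\footnotesize
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\hline
\Q(\sqrt2)&\dd{24}7.4_{2,0}\quad\dd{32}12.3_{3,2}\quad\dd{64}20.6_{4,4}\quad\dd{88}14.7_{2,0}\\
\hline
\Q(\sqrt3)&\dd{36}9.5_{2,2}\quad\dd{48}14.0_{3,0}\\
\hline
\Q(\sqrt5)&\dd{15}5.7_{2,1}\quad\dd{20}7.8_{2,2}\quad\dd{35}11.5_{3,1}\\
&\dd{40}9.9_{2,0}\quad\dd{60}16.0_{3,0}\quad\dd{75}18.2_{3,3}\\
&\dd{100}15.7_{2,2}\quad\dd{115}28.0_{5,5}\quad\dd{235}38.6_{5,5}\\
\hline
\Q(\sqrt{13})&\dd{52}11.3_{2,2}\quad\dd{91}24.1_{5,3}\quad\dd{403}59.3_{11,9}\\
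\hline
\Q(\sqrt{17})&\dd{51}15.4_{3,3}\quad\dd{187}36.2_{7,3}\\
\hline
\Q(\sqrt2,\sqrt3)&\dd{96}20.5_{3,0}\quad23.4_{4,4}\quad23.9_{5,2}\\
&\dd{192}29.0_{3,0}\quad32.7_{4,4}\quad36.4_{7,2}\\
&\dd{288}40.0_{4,4}\quad45.8_{8,0}\quad47.8_{8,8}\\
\hline
\Q(\sqrt2,\sqrt5)&\dd{120}17.2_{2,0}\quad22.9_{3,0}\quad26.8_{5,0}\\
&\dd{160}29.8_{4,4}\quad31.5_{5,0}\quad36.6_{7,6}\\
&\dd{280}26.3_{2,0}\quad42.0_{5,0}\quad44.7_{7,0}\\
&\dd{760}43.3_{2,0}\quad69.3_{5,0}\quad77.8_{10,0}\\
\hline
\Q(\sqrt3,\sqrt5)&\dd{180}21.1_{2,2}\quad33.6_{5,0}\quad36.1_{7,4}\\
&\dd{240}32.4_{3,0}\quad36.5_{4,0}\quad38.9_{5,0}\\
\hline
\Q(\sqrt5,\sqrt{13})&\dd{195}29.2_{3,3}\quad35.2_{5,5}\quad36.5_{7,1}\\
&\dd{520}35.8_{2,0}\quad57.3_{5,0}\quad63.9_{10,0}\\
&\dd{715}67.2_{5,5}\quad76.7_{11,11}\quad79.0_{13,13}\\
\hline
\Q(\sqrt5,\sqrt{17})&\dd{340}29.0_{2,2}\quad46.3_{5,0}\quad55.9_{10,10}\\
&\dd{595}61.3_{5,5}\quad65.7_{7,7}\quad71.4_{13,9}\\
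\hline
\Q(\sqrt2,\sqrt3,\sqrt5)&\dd{480}45.9_{3,0}\quad51.6_{4,4}\quad55.1_{5,0}\quad60.1_{8,0}\\
&\phantom{\dd{480}}60.4_{8,8}\quad61.5_{11,2}\quad67.4_{12,12}\\
&\dd{960}64.9_{3,0}\quad73.0_{4,4}\quad77.9_{5,0}\quad89.5_{12,12}\\
&\phantom{\dd{960}}89.9_{15,0}\quad93.6_{16,16}\quad93.6_{17,14}\\
\hline
\end{array}
$$
\end{table}

\clearpage

\end{document}
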